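\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[all,cmtip]{xy}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\Ac}{\mathbf{Ac}}
\newcommand{\bd}{\mathsf{b}}
\newcommand{\infl}{\rightarrowtail}
\newcommand{\defl}{\twoheadrightarrow}
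\newcommand{\tX}{\widetilde{X}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\resdim}{res.dim}

\title{Syzygies and derived equivalences for preresolving subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 18E05, 18G10, 18G80}
\keywords{Preresolving subcategories, deflation-exact categories, syzygies, derived categories}

\begin{document}

\begin{abstract}
Henrard and van Roosmalen proved that a preresolving subcategory $\cA$ of a deflation-exact category $\cE$ has the same right bounded derived category as $\cE$. The bounded derived categories agree if all $\cA$-resolution dimensions are finite, and the unbounded ones agree if these dimensions have a common bound.

We give a short proof that treats the three statements together. One pullback formula replaces every term of a complex by a syzygy of the next term, without changing the quasi-isomorphism class. A version of Schanuel's lemma, which needs neither projectives nor closure under extensions, shows that repeating this step leads into $\cA$. If the resolution dimensions are at most $n$, then $n+1$ steps suffice for every complex.
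\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Passing to a syzygy is the usual way to make an object homologically simpler. Over a ring of global dimension $n$, for instance, any module becomes projective after $n$ such steps. In this paper, we take syzygies of all terms of a complex at the same time, and use this to compare derived categories.

Let $\cE$ be an exact category or, more generally, a deflation-exact category. A full additive subcategory $\cA$ is \emph{preresolving} if each object of $\cE$ receives a deflation from an object of $\cA$, and deflations between objects of $\cA$ have their kernels in $\cA$. Closure under extensions is not required. The conflations with all terms in $\cA$ make $\cA$ a deflation-exact category, so it has derived categories of its own. Write $\resdim_\cA(E)$ for the least length of an $\cA$-resolution of $E$, and $\resdim_\cA(\cE)$ for the supremum of these lengths. Our aim is a simple proof of the following result of Henrard and van Roosmalen \cite[Theorem~1.1]{HvR20} (see Theorem~\ref{thm:Main} in the text).

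\begin{theorem}\label{thm:Intro}
For a preresolving subcategory $\cA$ of a deflation-exact category $\cE$, the inclusion induces triangle equivalences
\begin{enumerate}
\item $\bD^-(\cA)\to\bD^-(\cE)$, without further assumptions;
\item $\bD^\bd(\cA)\to\bD^\bd(\cE)$, provided that $\resdim_\cA(E)<\infty$ for each $E\in\cE$;
\item $\bD(\cA)\to\bD(\cE)$, provided that $\resdim_\cA(\cE)<\infty$.
\end{enumerate}
\end{theorem}

The theorem has many predecessors. For abelian $\cE$, see \cite[Lemma~I.4.6]{Hartshorne66}, \cite[\S13.2]{KS06} and \cite[Proposition~5.14]{Stovicek14}. For extension-closed subcategories of exact categories, see \cite[Theorem~12.1]{Keller96} and \cite[Appendix~A]{Positselski12}, and see \cite{LLS26} for recent work that builds on the theorem. In the generality above, the only earlier proof we know is the one in \cite{HvR20}.

The proof given here has two ingredients. Given a complex $X^\bullet$ and deflations $p^i\colon U^i\defl X^i$, with no compatibility between different degrees, we form the complex
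\[\tX^i=U^i\times_{X^{i+1}}U^{i+1},\qquad d(u,v)=(v,0).\]
It maps quasi-isomorphically to $X^\bullet$. If all $U^i$ lie in $\cA$, then $\tX^i$ is a \emph{syzygy} of $X^{i+1}$, that is, the kernel of a deflation from an object of $\cA$ onto $X^{i+1}$. The second ingredient tells us that iterating this construction leads into $\cA$ (see Corollary~\ref{cor:Syzygies} in the text).

\begin{proposition}\label{prop:Intro}
If $\resdim_\cA(E)<k$, then every $k$-th syzygy of $E$ belongs to $\cA$.
\end{proposition}

Applied to the terms of a complex, this gives essential surjectivity. Applied also to the cycles of an acyclic complex, it gives full faithfulness. For resolving subcategories of abelian categories, the proposition is known even for $k=\resdim_\cA(E)$, see \cite[Lemma~3.12]{AB69} and \cite[Proposition~2.3]{Stovicek14}. That version fails for preresolving subcategories (Example~\ref{ex:Sharp}), but one extra syzygy makes up for the lack of extension-closure.

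Beyond the formalism of triangulated categories, we quote only the standard criterion for a functor between Verdier quotients to be fully faithful (Proposition~\ref{prop:Verdier}). Section~\ref{sec:Comparison} compares the argument to earlier ones and records what it owes to them.

\section{Preliminaries}

The material of this section is known, see \cite{BC13,HvR19}. We include the two short verifications that are needed.

\subsection{One-sided exact categories}

\begin{definition}
Let $\cE$ be an additive category with an isomorphism-closed class of kernel-cokernel pairs $X\infl Y\defl Z$. These pairs are the \emph{conflations}, and their second maps are the \emph{deflations}. One calls $\cE$ \emph{deflation-exact} if:
\begin{enumerate}[label=\textbf{R\arabic*},start=0]
\item\label{R0} all maps $X\to 0$ are deflations;
\item\label{R1} deflations are closed under composition;
\item\label{R2} a deflation can be pulled back along any map, and the result is a deflation.
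\end{enumerate}
\end{definition}

Every exact category is deflation-exact. Note that a pullback of a deflation $p$ has the same kernel as $p$, and that identity maps are deflations, being pullbacks of $0\to0$.

\begin{notation}
By an element $x\in X$ we mean a map $T\to X$ from an arbitrary object $T$. By the Yoneda lemma, morphisms, kernels and pullbacks can be described in terms of elements. We never lift an element along a deflation.
\end{notation}

\begin{lemma}\label{lem:Row}
Let $p\colon Y\defl Z$ be a deflation and let $g\colon W\to Z$ be any map. Then $p\oplus 1_W$ and $(p\ \ g)\colon Y\oplus W\to Z$ are deflations.
\end{lemma}

\begin{proof}
The map $p\oplus 1_W$ is a pullback of $p$. The map $(1_Z\ \ g)$ differs by an automorphism of $Z\oplus W$ from the projection onto $Z$, which is a pullback of $W\defl0$. So both are deflations, and so is their composite $(p\ \ g)$.
\end{proof}

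\subsection{Derived categories}

A complex $X^\bullet$ over $\cE$ is \emph{acyclic in degree $i$} if $d^i$ has a kernel $Z^iX$ and the induced map $X^{i-1}\to Z^iX$ is a deflation. This is a condition on three consecutive terms. The complex is \emph{acyclic} if the condition holds for all $i$; equivalently, it is spliced together from conflations
\[Z^iX\infl X^i\defl Z^{i+1}X.\]
The cone of a chain map $f\colon X^\bullet\to Y^\bullet$ has terms $X^{i+1}\oplus Y^i$ and differential $(x,y)\mapsto(-dx,fx+dy)$. We call $f$ a \emph{quasi-isomorphism} if its cone is acyclic.

\begin{lemma}\label{lem:Cone}
Identity maps of complexes are quasi-isomorphisms, and so are all chain maps between acyclic complexes.
\end{lemma}

\begin{proof}
The cycles of $\cone(1_X)$ in degree $i$ are the pairs $(-dy,y)$ with $y\in X^i$. The induced map onto them is the deflation $(1\ \ d)\colon X^i\oplus X^{i-1}\defl X^i$.

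Let $f\colon X^\bullet\to Y^\bullet$ be a map of acyclic complexes. The cycles of $\cone(f)$ in degree $i$ form the pullback $W$ of $Y^i\defl Z^{i+1}Y$ along $-f\colon Z^{i+1}X\to Z^{i+1}Y$. The induced map onto $W$ is the composite of the deflation $1\oplus d\colon X^i\oplus Y^{i-1}\defl X^i\oplus Z^iY$ and the map $(x,z)\mapsto(-dx,fx+z)$. The latter is the pullback of $-d\colon X^i\defl Z^{i+1}X$ along $W\to Z^{i+1}X$, and hence is a deflation as well.
\end{proof}

For $*\in\{-,\bd,+,\varnothing\}$, let $\bC^*(\cE)$ be the category of right bounded, bounded, left bounded or arbitrary complexes, let $\bK^*(\cE)$ be its homotopy category, and let $\Ac^*(\cE)$ be the class of its acyclic complexes. This class is closed under shifts and, by Lemma~\ref{lem:Cone}, under cones. Its thick closure $\cN^*(\cE)$ therefore consists of the retracts in $\bK^*(\cE)$ of objects of $\Ac^*(\cE)$. The \emph{derived category} is the Verdier quotient
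\[\bD^*(\cE)=\bK^*(\cE)/\cN^*(\cE).\]

To compare such quotients, we use \cite[Proposition~10.2.6]{KS06}.

\begin{proposition}\label{prop:Verdier}
Let $\cS$ be a full triangulated subcategory and $\cN$ a thick subcategory of a triangulated category $\cT$. If every map from an object of $\cS$ to an object of $\cN$ factors through an object of $\cS\cap\cN$, then $\cS/(\cS\cap\cN)\to\cT/\cN$ is fully faithful.
\end{proposition}

\section{Preresolving subcategories and syzygies}

From here on, we work in a fixed deflation-exact category $\cE$.

\subsection{Definitions and basic properties}

\begin{definition}
Let $\cA\subseteq\cE$ be a full additive subcategory. A \emph{cover} of $E\in\cE$ is a deflation $A\defl E$ with $A\in\cA$. Following \cite{HvR20}, we say that $\cA$ is \emph{preresolving} if:
\begin{enumerate}[label=\textbf{PR\arabic*}]
\item\label{PR1} every object of $\cE$ has a cover;
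\item\label{PR2} the kernel of a deflation between objects of $\cA$ lies in $\cA$.
\end{enumerate}
The \emph{resolution dimension} $\resdim_\cA(E)$ is the infimum of the integers $n\geq0$ for which there is an acyclic complex
\[0\to A^{-n}\to\cdots\to A^0\to E\to0\]
with all $A^i\in\cA$. Its supremum over all $E\in\cE$ is denoted by $\resdim_\cA(\cE)$.
\end{definition}

We now fix a preresolving subcategory $\cA$. It is closed under isomorphisms, by axiom \ref{PR2} applied to $A\defl0$.

\begin{remark}\label{rem:Structure}
The conflations of $\cE$ with all terms in $\cA$ form a deflation-exact structure on $\cA$. Indeed, by axiom \ref{PR2}, its deflations are exactly the deflations of $\cE$ between objects of $\cA$, which gives \ref{R0} and \ref{R1}. The pullback of such a deflation $p$ along a map $g$ in $\cA$ is the kernel of the deflation $(p\ \ {-g})$, so it lies in $\cA$; this gives \ref{R2}. As $\Ac^*(\cA)\subseteq\Ac^*(\cE)$, the inclusion induces triangle functors $\bD^*(\cA)\to\bD^*(\cE)$.
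\end{remark}

\begin{definition}
A \emph{syzygy} of $E\in\cE$ is a kernel of a cover of $E$. The \emph{$0$-th syzygy} of $E$ is $E$ itself, and a \emph{$(k+1)$-th syzygy} of $E$ is a syzygy of a $k$-th syzygy of $E$.
\end{definition}

\subsection{A Schanuel lemma}

Schanuel's lemma says that two $k$-th syzygies of a module, taken with respect to projectives, satisfy $K_1\oplus A_1\cong K_2\oplus A_2$ for some projective modules $A_1$ and $A_2$. This remains true in our setting if the direct sums are replaced by extensions.

\begin{proposition}\label{prop:Schanuel}
Let $K_1$ and $K_2$ be $k$-th syzygies of the same object $E$. Then there are conflations
\[K_1\infl P\overset{r_1}{\defl}A_1\qquad\text{and}\qquad K_2\infl P\overset{r_2}{\defl}A_2\]
with a common middle term $P\in\cE$ and with $A_1,A_2\in\cA$.
\end{proposition}

\begin{proof}
For $k=0$, take $P=E$ and $A_1=A_2=0$. For the induction step, assume that the two conflations are given, and let $L_j$ be the kernel of a cover $c_j\colon C_j\defl K_j$, for $j=1,2$. We must find such conflations for $L_1$ and $L_2$.

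View $K_1$ and $K_2$ as subobjects of $P$, choose a cover $c_0\colon C_0\defl P$, and put
\begin{align*}
Q&=\{(x_0,x_1,x_2)\in C_0\oplus C_1\oplus C_2\mid c_0x_0+c_1x_1+c_2x_2=0\},\\
B_1&=\{(x_0,x_2)\in C_0\oplus C_2\mid r_1(c_0x_0+c_2x_2)=0\}.
\end{align*}
Both objects exist, as they are kernels of deflations by Lemma~\ref{lem:Row} and axiom \ref{R1}. Moreover, $B_1\in\cA$ by axiom \ref{PR2}. As $K_1=\ker r_1$, the formula $h(x_0,x_2)=-c_0x_0-c_2x_2$ defines a map $h\colon B_1\to K_1$. A triple $(x_0,x_1,x_2)$ lies in $Q$ if and only if $(x_0,x_2)\in B_1$ and $c_1x_1=h(x_0,x_2)$. Thus the right square in
\[\xymatrix{
L_1\ar@{>->}[r]\ar@{=}[d] & Q\ar@{->>}[r]\ar[d] & B_1\ar[d]^{h}\\
L_1\ar@{>->}[r] & C_1\ar@{->>}[r]^{c_1} & K_1
}\]
is a pullback, and the top row is a conflation by axiom \ref{R2}. The definition of $Q$ is symmetric in the indices $1$ and $2$, so there is also a conflation $L_2\infl Q\defl B_2$ with $B_2\in\cA$.
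\end{proof}

\begin{corollary}\label{cor:Syzygies}
If $\resdim_\cA(E)<k$, then every $k$-th syzygy $K$ of $E$ belongs to $\cA$.
\end{corollary}

\begin{proof}
A resolution of length less than $k$ exhibits $0$ as a $k$-th syzygy of $E$. Apply Proposition~\ref{prop:Schanuel} with $K_1=K$ and $K_2=0$. Then $P\cong A_2$ lies in $\cA$, and hence $K\in\cA$ by axiom \ref{PR2}.
\end{proof}

\begin{corollary}\label{cor:Acyclic}
Let $A^\bullet\in\bC(\cA)$ be acyclic in $\cE$. If $A^\bullet$ is right bounded, or if $\resdim_\cA(\cE)<\infty$, then $A^\bullet$ is acyclic in $\cA$.
\end{corollary}

\begin{proof}
The object $Z^iA$ is a $k$-th syzygy of $Z^{i+k}A$ for every $k$. Under either assumption, $\resdim_\cA(Z^{i+k}A)<k$ for large $k$. Hence $Z^iA\in\cA$.
\end{proof}

\section{Refinements and the derived equivalences}

This section proves Theorem~\ref{thm:Intro} in the following form, which includes left bounded complexes at no extra cost.

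\begin{theorem}\label{thm:Main}
Let $\cA\subseteq\cE$ be preresolving. The functor $\bD^*(\cA)\to\bD^*(\cE)$ is a triangle equivalence in each of the following cases:
\begin{enumerate}
\item\label{case:minus} $*=-$;
\item\label{case:bounded} $*=\bd$ and $\resdim_\cA(E)<\infty$ for each $E\in\cE$;
\item\label{case:unbounded} $*\in\{\varnothing,+\}$ and $\resdim_\cA(\cE)<\infty$.
\end{enumerate}
\end{theorem}

\subsection{Refining a complex}

The proof uses a single operation on complexes, which does not involve $\cA$.

\begin{definition}\label{def:Refinement}
Let $X^\bullet$ be a complex, and let $p=p^i\colon U^i\defl X^i$ be a deflation for each $i\in\bZ$. The \emph{refinement} of $X^\bullet$ along $p$ is the complex $\tX^\bullet$, with the chain map $\pi\colon\tX^\bullet\to X^\bullet$, given by
\[\tX^i=\{(u,v)\in U^i\oplus U^{i+1}\mid dpu=pv\},\qquad d(u,v)=(v,0),\qquad\pi(u,v)=pu.\]
\end{definition}

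The object $\tX^i$ exists by Lemma~\ref{lem:Row}, which provides a conflation
\begin{equation}\label{eq:Syzygy}
\tX^i\infl U^i\oplus U^{i+1}\defl X^{i+1}.
\end{equation}
The pair $(v,0)$ lies in $\tX^{i+1}$ because $dpv=ddpu=0$. Clearly $d^2=0$ on $\tX^\bullet$, and the defining equation $pv=dpu$ says that $\pi d=d\pi$.

\begin{lemma}\label{lem:Refinement}
Refinements have the following properties.
\begin{enumerate}
\item\label{it:Acyclic} If $X^\bullet$ is acyclic, then so is $\tX^\bullet$.
\item\label{it:Qis} If $s\colon X^\bullet\to Y^\bullet$ is a quasi-isomorphism, then so is $s\pi$.
\item\label{it:Lift} A chain map $f\colon B^\bullet\to X^\bullet$ factors through $\pi$ as soon as each $f^i$ factors through $p^i$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{it:Acyclic} Let $W^i$ be the kernel of the composite deflation $q^i\colon U^i\defl X^i\defl Z^{i+1}X$. The cycles of $\tX^\bullet$ in degree $i$ are the pairs $(u,0)$ with $u\in W^i$, so $Z^i\tX\cong W^i$. Furthermore, $\tX^i=U^i\times_{Z^{i+1}X}W^{i+1}$, and the differential induces the projection onto $W^{i+1}$. This projection is a pullback of $q^i$, and hence a deflation.

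\eqref{it:Qis} Refine $\cone(s)$ along the deflations $p\oplus1\colon U^{i+1}\oplus Y^i\defl X^{i+1}\oplus Y^i$. The result is acyclic by \eqref{it:Acyclic}. In degree $i$, it consists of the tuples $(u,y,v,y')\in U^{i+1}\oplus Y^i\oplus U^{i+2}\oplus Y^{i+1}$ such that
\[pv=-dpu\qquad\text{and}\qquad y'=spu+dy.\]
Hence $(u,y,v,y')\mapsto((u,-v),y)$ identifies this term with $\tX^{i+1}\oplus Y^i=\cone(s\pi)^i$. Under these identifications, both differentials send the given element to $((v,0),y')$. So $\cone(s\pi)$ is acyclic.

\eqref{it:Lift} Write $f^i=p^ig^i$ and put $\tilde f(b)=(gb,gdb)$. This pair lies in $\tX^\bullet$ because $dfb=fdb$. We have $d\tilde f(b)=(gdb,0)=\tilde f(db)$ and $\pi\tilde f=f$.
\end{proof}

\subsection{Induced derived equivalences}

Both essential surjectivity and full faithfulness come from the next statement.

\begin{proposition}\label{prop:Factorization}
In each case of Theorem~\ref{thm:Main}, every chain map $f\colon B^\bullet\to X^\bullet$ with $B^\bullet\in\bC^*(\cA)$ and $X^\bullet\in\bC^*(\cE)$ factors as
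\[B^\bullet\to A^\bullet\xrightarrow{\ s\ }X^\bullet,\]
where $A^\bullet\in\bC^*(\cA)$ and $s$ is a quasi-isomorphism. If $X^\bullet$ is acyclic, one can take $A^\bullet\in\Ac^*(\cA)$.
\end{proposition}

\begin{proof}
Put $X_0^\bullet=X^\bullet$ and $f_0=f$. Given $f_k\colon B^\bullet\to X_k^\bullet$, choose for each $i$ a cover $p^i$ of $X_k^i$ through which $f_k^i$ factors: if $X^i_k\in\cA$, take the identity; otherwise, take $(c\ \ f_k^i)\colon C\oplus B^i\defl X_k^i$ for any cover $c\colon C\defl X^i_k$. Let $X_{k+1}^\bullet$ be the refinement of $X_k^\bullet$ along $p$, and let $f_{k+1}$ be a lift of $f_k$, which exists by Lemma~\ref{lem:Refinement}\eqref{it:Lift}. We obtain a tower
\[\cdots\xrightarrow{\ \pi\ }X_2^\bullet\xrightarrow{\ \pi\ }X_1^\bullet\xrightarrow{\ \pi\ }X_0^\bullet=X^\bullet.\]
Starting from the identity of $X^\bullet$, Lemma~\ref{lem:Refinement}\eqref{it:Qis} shows that each composite $X_k^\bullet\to X^\bullet$ is a quasi-isomorphism.

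By \eqref{eq:Syzygy} and induction, $X_k^i$ is a $k$-th syzygy of $X^{i+k}$. Corollary~\ref{cor:Syzygies} therefore gives
\begin{equation}\label{eq:InA}
X_k^i\in\cA\quad\text{whenever}\quad\resdim_\cA(X^{i+k})<k.
\end{equation}
For fixed $i$, this applies to all large $k$, since $X^\bullet$ is right bounded or $\resdim_\cA(\cE)<\infty$. Once $X_k^i$ and $X_k^{i+1}$ lie in $\cA$, their chosen covers are identities, so $\pi\colon X_{k+1}^i\to X_k^i$ is an isomorphism. Thus the tower is eventually constant in each degree, and it has a limit $A^\bullet\in\bC(\cA)$. The maps $f_k$ give a factorization of $f$ through the projection $s\colon A^\bullet\to X^\bullet$. In any finite range of degrees, $s$ agrees with $X_k^\bullet\to X^\bullet$ for large $k$. As acyclicity is checked on three terms at a time, $s$ is a quasi-isomorphism.

Next, we check that $A^\bullet\in\bC^*(\cA)$. Since $X_k^i=X_k^{i+1}=0$ implies $X_{k+1}^i=0$, each step extends the range of nonzero terms by at most one degree, and only to the left. This settles case \eqref{case:minus}. In cases \eqref{case:bounded} and \eqref{case:unbounded}, some integer $n$ bounds the resolution dimensions of all terms of $X^\bullet$. Then $A^\bullet\cong X_{n+1}^\bullet$ by \eqref{eq:InA}, and this complex lies in $\bC^*(\cA)$.

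Finally, if $X^\bullet$ is acyclic, then so is every $X_k^\bullet$ by Lemma~\ref{lem:Refinement}\eqref{it:Acyclic}. Hence $A^\bullet$ is acyclic in $\cE$, and Corollary~\ref{cor:Acyclic} shows that it is acyclic in $\cA$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Proposition~\ref{prop:Factorization} with $B^\bullet=0$ shows that the functor is essentially surjective.

Let $B^\bullet\in\bK^*(\cA)$. By the same proposition, every map in $\bK^*(\cE)$ from $B^\bullet$ to an acyclic complex factors through an object of $\Ac^*(\cA)$. This property passes to retracts of the target, so it holds for every map from $B^\bullet$ to an object of $\cN^*(\cE)$. In particular, if $B^\bullet$ itself lies in $\cN^*(\cE)$, then its identity factors through an object of $\Ac^*(\cA)$, and so $B^\bullet\in\cN^*(\cA)$. As $\cN^*(\cA)\subseteq\cN^*(\cE)$, we get
\[\bK^*(\cA)\cap\cN^*(\cE)=\cN^*(\cA).\]
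Now Proposition~\ref{prop:Verdier}, with $\cT=\bK^*(\cE)$, $\cS=\bK^*(\cA)$ and $\cN=\cN^*(\cE)$, shows that the functor is fully faithful.
\end{proof}

\section{Examples}

The first example illustrates the construction. The second shows that the inequality in Corollary~\ref{cor:Syzygies} has to be strict.

\begin{example}
Assume that the preresolving subcategory $\cA$ is closed under subobjects, as is the Isbell category considered in \cite[\S5]{HvR20}. By \eqref{eq:Syzygy}, one refinement along arbitrary covers already turns any complex, bounded or not, into a complex over $\cA$.
\end{example}

\begin{example}\label{ex:Sharp}
Let $\cA\subseteq\mathsf{Ab}$ consist of the groups isomorphic to $F\oplus V$, with $F$ free and $V$ a $\bQ$-vector space. A homomorphism $F\oplus V\to F'\oplus V'$ restricts to a linear map $V\to V'$. If $K$ is its kernel, then $K\cap V$ is a vector space and $K/(K\cap V)\subseteq F$ is free, so $K\in\cA$. Since $\cA$ contains the free groups, it is preresolving and $\resdim_\cA(\mathsf{Ab})=1$. Nevertheless, $\bZ[1/2]$ is a first syzygy of $\bQ/\bZ[1/2]$ that does not lie in $\cA$.
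\end{example}

\section{A comparison to earlier proofs}\label{sec:Comparison}

\begin{remark}
The proof in \cite{HvR20} uses two replacement procedures. Right bounded complexes are treated one degree at a time in \cite[Lemma~3.12]{HvR20}. The pullback step used there is the special case of Definition~\ref{def:Refinement} in which all but one of the maps $p^i$ are identities. For unbounded complexes, \cite[Lemma~4.2]{HvR20} adapts \cite[Lemma~I.4.6]{Hartshorne66}: it first resolves the left half of the complex, and then moves to the right by an infinite induction, each stage of which is itself an $n$-step induction. Here all degrees are refined together. One procedure covers all cases, and in the unbounded case it ends after $n+1$ steps, where $n=\resdim_\cA(\cE)$.

Acyclic complexes over $\cA$ are also treated twice in \cite{HvR20}. The right bounded case is \cite[Proposition~3.9]{HvR20}. The unbounded case constructs a resolution dominating two given ones, and then tracks the images of the differentials through iterated cones \cite[Lemmas~2.8 and~4.4, Proposition~4.5, Corollary~4.6]{HvR20}. These steps are replaced here by the single pullback square of Proposition~\ref{prop:Schanuel}, which also ensures that the replacement procedure stabilizes.
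\end{remark}

\begin{remark}
For resolving subcategories of exact categories, the closest argument is that of Positselski \cite[Appendix~A]{Positselski12}, who also works in all degrees at once. He resolves a complex by complexes over $\cA$ and totalizes, and he uses the contractible complex freely generated by a degreewise cover $U^i\defl X^i$. Up to a shift and signs, $\tX^\bullet$ is the kernel of the map from this contractible complex onto $X^\bullet$, so the complex itself is a familiar one. We use that it maps directly to $X^\bullet$, which makes double complexes and totalization unnecessary, and that Lemma~\ref{lem:Refinement} needs only axioms \ref{R0}--\ref{R2}.
\end{remark}

\begin{remark}
In the resolving case, one knows that the resolution dimension can be read off from any resolution. \v{S}\v{t}ov\'{\i}\v{c}ek \cite[Proposition~2.3]{Stovicek14} proves this by a joint induction with the statement that the objects of resolution dimension at most $n$ form a resolving subcategory. The device of adding a cover of a subobject to a cover of the ambient object, used in Proposition~\ref{prop:Schanuel}, occurs in that proof. By Example~\ref{ex:Sharp}, his conclusion does not extend to preresolving subcategories. Corollary~\ref{cor:Syzygies} is weaker by one step, and this is enough for Theorem~\ref{thm:Intro}.
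\end{remark}

\end{document}
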